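\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{innerquoted}{Theorem}
\newenvironment{quoted}[1]{\renewcommand\theinnerquoted{#1}\innerquoted}{\endinnerquoted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\le}{\leqslant}
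\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Ulam--Kaplansky problem in von Neumann algebras]
{The Ulam--Kaplansky problem in arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all von Neumann algebras in which $A\oplus A\sim B\oplus B$ implies $A\sim B$.
They are the direct sums of a subhomogeneous algebra and an algebra in which every finite set commutes with a unital copy of $\M_2$.
This removes the separability hypothesis from the classification of Jiang, Ma, Shi and Zhang.
We also prove that their similarity functions satisfy $t^{n/1000}\le\theta_n(t)\le(20n)^{200n}t^n$; the previous lower bound had order $\sqrt n$ and the previous upper bound was doubly exponential.
Finally, we construct non-similar compact operators whose doubles are similar through an operator that differs from a unitary by an element of every Schatten class with $p>1$.
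\end{abstract}

\maketitle

\section{Introduction}

Whether an object is determined by its square is a question that goes back to Ulam \cite[Problem~77]{Mauldin} and to the second test problem of Kaplansky \cite{Kaplansky}.
Kadison and Singer \cite{KS} showed that the answer is positive for unitary equivalence of operators.
Here the relation is similarity.
We say that the \emph{Ulam--Kaplansky problem holds} for a von Neumann algebra $\cM$ if any $A,B\in\cM$ with $A\oplus A\sim B\oplus B$ in $\M_2(\cM)$ are similar in $\cM$.

After positive results for special classes of operators (see \cite{MRTZ} and its references), compact counterexamples in $\mathcal B(\cH)$ were found by Jiang, Ma, Shi and Zhang \cite[Theorem~3.10]{JMSZ} and by Aouichaoui \cite{Aoui}.
Both constructions rest on the Borsuk--Ulam theorem.
By \cite[Theorem~4.2]{JMSZ}, the problem holds for an algebra \emph{with separable predual} exactly when the algebra is subhomogeneous.
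The same criterion is obtained in \cite{Aoui} for finite type~$\mathrm I$ algebras.

Our first result is the classification without any hypothesis on the predual.
A second class of algebras appears.
We call a von Neumann algebra \emph{locally divisible} if each of its finite subsets commutes with a unital copy of $\M_2$ in the algebra.
Write $A^{(q)}$ for the direct sum of $q$ copies of $A$, and $\kappa(X)=\|X\|\|X^{-1}\|$.

\begin{quoted}{\ref{thm VNA}}
The Ulam--Kaplansky problem holds for a von Neumann algebra $\cM$ if and only if $\cM=\cM_1\oplus\cM_2$, with $\cM_1$ subhomogeneous and $\cM_2$ locally divisible.
In that case, let $n\ge1$ bound the matrix sizes in $\cM_1$.
If $A,B\in\cM$, $q\ge1$, and $A^{(q)}X=XB^{(q)}$ for an invertible $X\in\M_q(\cM)$, then $AY=YB$ for an invertible $Y\in\cM$ with $\kappa(Y)\le(20n)^{200n}\kappa(X)^n$.
\end{quoted}

The summand $\cM_2$ is zero when the predual is separable, but not in general.
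For instance, the problem holds for the ultrapower of a separably acting type $\mathrm{II}_1$ factor if and only if the factor is McDuff (Corollary~\ref{cor McDuff}).

The quantitative form of the problem is measured by the similarity functions $\theta_n$ of \cite{JMSZ}, recalled in Definition~\ref{def similarity}.
It is shown in \cite[Propositions~3.4 and~3.9]{JMSZ} that
\[
 \frac{t-1}{500}\sqrt n\le\theta_n(t)\le(10t)^{24^n}.
\]
The compactness argument of \cite{Aoui} gives finiteness for each multiplicity $q$, with no explicit bound.
We improve each of the two estimates by an exponential.

\begin{quoted}{\ref{thm theta}}
For all $n\ge2$ and $t\ge1$,
\[
 t^{n/1000}\le\theta_n(t)\le(20n)^{200n}\,t^n .
\]
Moreover, $s(A,B)\le(20n)^{200n}s(A^{(q)},B^{(q)})^n$ for all $n,q\ge1$ and $A,B\in\M_n$.
\end{quoted}

Thus $\log\theta_n(t)$ has exact order $n\log t$ when $t\ge n$, and the exponent of $\kappa(X)$ in Theorem~\ref{thm VNA} is optimal up to an absolute factor.
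For fixed $t>1$ we obtain $\log\theta_n(t)=n^{1+o(1)}$.
In this regime our two bounds for $\log\theta_n(t)$ still differ by a factor of order $\log n$, which we have not been able to remove.

The examples behind the lower bound also sharpen the compact counterexample.
The intertwiner of the doubles can be taken to be unitary up to an operator that barely fails to be of trace class.
Let $\mu_j(T)$ denote the singular values of a compact operator $T$.

\begin{quoted}{\ref{thm compact}}
Let $\cH$ be an infinite-dimensional Hilbert space, and let $a_j\downarrow0$ with $\sum_ja_j=\infty$.
There are block-diagonal compact operators $A,B$ on $\cH$, and an invertible operator $X$ and a unitary $U$ on $\cH\oplus\cH$, such that
\[
 A^{(2)}X=XB^{(2)},\qquad \mu_j(X-U)\le a_j\quad(j\ge1),
\]
while $A^{(q)}\nsim B^{(q)}$ for every odd $q$.
\end{quoted}

Section~\ref{sec pre} introduces the capacity of a pair of matrices.
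Section~\ref{sec bound} proves Theorems~\ref{thm theta} and~\ref{thm compact}, using operator scaling for the upper bound and a parity argument on a path for the lower bound.
Section~\ref{sec VNA} contains the classification.

\section{Preliminaries}\label{sec pre}

On $\M_n$, the trace $\tr$ and the Hilbert--Schmidt norm $\|\cdot\|_2$ are not normalized.
For $A,B\in\M_n$, put $\cV(A,B)=\{Y\in\M_n\colon AY=YB\}$.

\begin{definition}[{\cite[Definition~2.1]{JMSZ}}]\label{def similarity}
The \emph{similarity number} $s(A,B)$ is the least value of $\kappa(Y)$ over invertible $Y\in\cV(A,B)$, and is $\infty$ if there is none.
The \emph{similarity function} is
\[
 \theta_n(t)=\sup\{s(A,B)\colon A,B\in\M_n,\ s(A^{(2)},B^{(2)})\le t\}.
\]
\end{definition}

We have $\theta_n\le\theta_{n+1}$ by \cite[Lemma~2.2]{JMSZ}.
An invertible intertwiner $Y$ can be rescaled so that $\|Y\|=\|Y^{-1}\|$, and so $s(A\oplus C,B\oplus C)\le s(A,B)$.
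Also $s(A,B)=s(B,A)\le\kappa(S)\kappa(T)\,s(S^{-1}AS,T^{-1}BT)$.
By the Jordan form, each of the relations $A^{(q)}\sim B^{(q)}$ and $A\oplus C\sim B\oplus C$ implies $A\sim B$ for matrices.

For a finite family $L=(L_k)$ of matrices, let
\[
 \Phi_L(Z)=\sum_kL_kZL_k^*,\qquad \Phi_L^*(Z)=\sum_kL_k^*ZL_k .
\]
These maps depend only on the positive operator $Y\mapsto\sum_k\tr(YL_k^*)L_k$.
Hence a square-summable infinite family can always be replaced by a finite family in its linear span.

\begin{definition}
A family $L$ in $\M_n$ is \emph{substochastic} if $\Phi_L(I)\le I$ and $\Phi_L^*(I)\le I$.
Its \emph{defect} and its \emph{capacity} are
\[
 \gamma(L)=n-\sum_k\|L_k\|_2^2,\qquad
 \capa(L)=\inf_{Z>0}\frac{\det\Phi_L(Z)}{\det Z}.
\]
We write $c(A,B)$ for the supremum of $\capa(L)$ over substochastic families $L$ in $\cV(A,B)$.
\end{definition}

The capacity of a family is due to Gurvits \cite{Gurvits}.
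It is at most $1$ for a substochastic family, and $\capa(PLQ)=|\det PQ|^2\capa(L)$ for invertible $P,Q$.
The advantage of $c(A,B)$ over $s(A,B)$ is that a common summand can be cancelled at little cost.

\begin{lemma}\label{lem capacity}
Let $A,B\in\M_n$ and $C\in\M_m$, and let $S,T\in\M_n$ be invertible.
\begin{enumerate}
\item If $s(A^{(q)},B^{(q)})\le t$, then $\max\{c(A,B),c(B,A)\}\ge t^{-n}$.
\item $c(S^{-1}AS,T^{-1}BT)\ge(\kappa(S)\kappa(T))^{-2n}c(A,B)$.
\item $c(A,B)\ge2^{-(n+m)}c(A\oplus C,B\oplus C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an invertible $X\in\cV(A^{(q)},B^{(q)})$ with $\kappa(X)\le t$.
The determinants of $X/\|X\|$ and $X^{-1}/\|X^{-1}\|$ have product $\kappa(X)^{-qn}$.
Exchanging $A$ and $B$ if necessary, we may assume that $\|X\|=1$ and $|\det X|\ge t^{-qn/2}$.
The blocks $X_{ij}/\sqrt q$ form a substochastic family $L$ in $\cV(A,B)$, and $\Phi_L(Z)$ is the average of the diagonal blocks of $XZ^{(q)}X^*$.
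Concavity of $\log\det$ and Fischer's inequality give
\[
 \det\Phi_L(Z)\ge\det(XZ^{(q)}X^*)^{1/q}\ge t^{-n}\det Z .
\]

(2) Replace $L$ by $S^{-1}LT/(\|S^{-1}\|\|T\|)$.

(3) Let $L$ be substochastic in $\cV(A\oplus C,B\oplus C)$.
For $i,j\in\{1,2\}$, let $\Phi_{ij}$ be the map associated with the family of $(i,j)$ blocks of the matrices $L_k/\sqrt2$.
These maps and their duals have norm at most $1/2$.
Therefore
\[
 \Psi=\Phi_{11}+\sum_{r\ge0}\Phi_{12}\Phi_{22}^{\,r}\Phi_{21}
\]
comes from a substochastic family.
Its members are products of blocks, and they lie in $\cV(A,B)$.
Given $Z>0$ and $\varepsilon>0$, put $R=\sum_{r\ge0}\Phi_{22}^{\,r}(\Phi_{21}(Z)+\varepsilon I)>0$.
The diagonal blocks of $\frac12\Phi_L(Z\oplus R)$ are $\Phi_{11}(Z)+\Phi_{12}(R)$ and $R-\varepsilon I$.
By Fischer's inequality,
\[
 2^{-(n+m)}\capa(L)\det Z\det R\le\det\bigl(\Phi_{11}(Z)+\Phi_{12}(R)\bigr)\det R .
\]
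Cancel $\det R$ and let $\varepsilon\to0$ to get $\det\Psi(Z)\ge2^{-(n+m)}\capa(L)\det Z$.
\end{proof}

\section{Estimates of the similarity functions}\label{sec bound}

\subsection{Upper bound}

As in \cite{JMSZ}, we split off a common summand with Riesz idempotents and argue by induction.
The new step is to change both inner products before each splitting, so that the losses at different stages no longer compound.

We start with a variant of a capacity estimate from matrix and operator scaling; see \cite{LSW} and \cite[Section~3.1]{GGOW}.

\begin{lemma}\label{lem Hall}
If $L$ is substochastic in $\M_n$ and $\gamma(L)<1$, then $\capa(L)\ge(1-\gamma(L))^n$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(L)$ and let $Z>0$.
Choose orthonormal eigenbases $(e_j)$ of $Z$, with eigenvalues $z_j$, and $(f_i)$ of $\Phi_L(Z)$.
The matrix $M_{ij}=\sum_k|\langle L_ke_j,f_i\rangle|^2$ has row and column sums at most $1$, and total sum $n-\gamma$.
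Let $\beta\ge0$ be maximal such that $M\ge\beta D$ entrywise for some doubly stochastic $D$.

Suppose that $\beta<1-\gamma$.
Then $M-\beta D$ has line sums at most $1-\beta$ and total sum $n(1-\beta)-\gamma>(n-1)(1-\beta)$.
Its support cannot be covered by $n-1$ lines, so by K\"onig's theorem it contains the support of a permutation matrix.
This contradicts maximality.
Hence $\beta\ge1-\gamma$, and the $i$th eigenvalue of $\Phi_L(Z)$ is
\[
 \sum_jM_{ij}z_j\ge(1-\gamma)\prod_jz_j^{D_{ij}} .
\]
Take the product over $i$.
\end{proof}

The next lemma makes the defect small, with control of the condition numbers.
Bounds of this kind for integer data appear in \cite{AGLOW}.
We need one that depends only on the capacity and has exponent linear in $n$.

\begin{lemma}\label{lem scaling}
Let $L$ be substochastic in $\M_n$ with $\capa(L)>0$, and let $0<\gamma\le1$.
There are invertible $P,Q$ such that $PLQ$ is substochastic and
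\[
 \gamma(PLQ)\le\gamma,\qquad \kappa(P)\kappa(Q)\le\frac{(15n/\gamma)^{n+1}}{\capa(L)} .
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let
\[
 f(\varepsilon)=\max_{a,b>0}\bigl\{\log\det(ab)-\tr(a\Phi_L(b))-\varepsilon\tr(a+b)\bigr\}.
\]
The maximum exists, since $\log\det a-\varepsilon\tr a$ is bounded above and has compact superlevel sets.
At a maximizer,
\[
 a^{-1}=\Phi_L(b)+\varepsilon I,\qquad b^{-1}=\Phi_L^*(a)+\varepsilon I .
\]
Put $P=a^{1/2}$, $Q=b^{1/2}$ and $L'=PLQ$.
Then $\Phi_{L'}(I)=I-\varepsilon a$ and $\Phi_{L'}^*(I)=I-\varepsilon b$.
Thus $L'$ is substochastic, with defect $\gamma_\varepsilon=\varepsilon\tr a=\varepsilon\tr b>0$.
For $\varepsilon\le1$, both $a^{-1}$ and $b^{-1}$ lie between $\varepsilon I$ and $2\varepsilon^{-1}I$, so $\kappa(P)\kappa(Q)\le2/\varepsilon^2$.

Since $f(\varepsilon)=\log\det(ab)-n-\gamma_\varepsilon$, we have
\[
 g(\varepsilon):=-f(\varepsilon)-n-\log\capa(L)=\gamma_\varepsilon-\log\capa(L')\ge\gamma_\varepsilon .
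\]
If $\gamma_\varepsilon<1$, Lemma~\ref{lem Hall} gives $g(\varepsilon)\le-(n+1)\log(1-\gamma_\varepsilon)$.
So in all cases
\begin{equation}\label{equ gradient}
 \gamma_\varepsilon\ge1-e^{-g(\varepsilon)/(n+1)} .
\end{equation}
As a supremum of affine functions, $f$ is convex and hence locally Lipschitz, and $f'(\varepsilon)=-\tr(a+b)=-2\gamma_\varepsilon/\varepsilon$ wherever the derivative exists.
By \eqref{equ gradient}, the positive function $h=e^{g/(n+1)}-1$ satisfies $\varepsilon h'\ge2h/(n+1)$ almost everywhere.
Hence $h(\varepsilon)\le h(1)\varepsilon^{2/(n+1)}$ for $\varepsilon\le1$.
Taking $a=b=I$ shows that $f(1)\ge-3n$, so $g(1)\le2n-\log\capa(L)$.
Consequently,
\[
 \gamma_\varepsilon\le g(\varepsilon)\le(n+1)h(\varepsilon)
 \le(n+1)\Bigl(\frac{e^{2n}\varepsilon^2}{\capa(L)}\Bigr)^{1/(n+1)} .
\]
Choose $\varepsilon^2=e^{-2n}(\gamma/(n+1))^{n+1}\capa(L)$, and use $e^2(n+1)\le15n$.
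\end{proof}

When the defect is small, the adjoints of the $L_k$ are close to intertwiners in the opposite direction.

\begin{lemma}\label{lem adjoint}
Let $A\sim B$ in $\M_n$, let $L$ be substochastic in $\cV(A,B)$, and let $\Pi$ be the Hilbert--Schmidt orthogonal projection onto $\cV(B,A)$.
Then
\[
 \sum_k\|L_k^*-\Pi(L_k^*)\|_2^2\le n^2\gamma(L).
\]
\end{lemma}

\begin{proof}
Since $A\sim B$, the spaces $\cV(A,A)$ and $\cV(B,A)$ have the same dimension $d$.
Choose orthonormal bases $(C_i)$ and $(W_j)$ of them, with $C_1=I/\sqrt n$.
Left multiplication by $D=I-\Phi_L^*(I)$ is a positive operator on $\M_n$ with trace $n\gamma(L)$.
As $L_kW_j\in\cV(A,A)$, we obtain
\begin{align*}
 \sum_{k,i}\|\Pi(L_k^*C_i)\|_2^2
 &=\sum_{k,i,j}|\langle C_i,L_kW_j\rangle|^2=\sum_{k,j}\|L_kW_j\|_2^2\\
 &=d-\sum_j\langle DW_j,W_j\rangle\ge d-n\gamma(L).
\end{align*}
On the other hand, $\sum_{k,i}\|L_k^*C_i\|_2^2\le d$ because $\Phi_L(I)\le I$.
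Thus $\sum_{k,i}\|L_k^*C_i-\Pi(L_k^*C_i)\|_2^2\le n\gamma(L)$.
Keep only the terms with $i=1$.
\end{proof}

This lets us make the spectral cut on an almost self-adjoint matrix, at a cost that is polynomial in $n$.

\begin{lemma}\label{lem split}
Let $A\sim B$ in $\M_n$, and suppose that $\cV(A,B)$ contains a substochastic family $L$ with $\gamma(L)\le(10n)^{-5}$.
Then there are $0\le k\le7n/8$, matrices $A_0,B_0\in\M_k$ and $C\in\M_{n-k}$, and invertible $S,T$ such that
\[
 S^{-1}AS=A_0\oplus C,\qquad T^{-1}BT=B_0\oplus C,\qquad\kappa(S)\kappa(T)\le(20n)^4 .
\]
\end{lemma}

\begin{proof}
Put $\gamma=(10n)^{-5}$.
Let $Y=\sum_jg_jL_j$, with independent standard complex Gaussian variables $g_j$, and let $W=\Pi(Y^*)$.
Lemma~\ref{lem adjoint} gives $\mathbb E\|Y^*-W\|_2^2\le n^2\gamma$.
Moreover, $\mathbb E\tr(YY^*)=n-\gamma(L)$ and
\[
 \mathbb E\tr\bigl((YY^*)^2\bigr)=\tr\bigl(\Phi_L(I)^2\bigr)+\tr\bigl(\Phi_L^*(I)^2\bigr)\le2(n-\gamma(L)).
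\]
Hence $\mathbb E\|YY^*-2I\|_2^2\le2n+2\gamma\le5n/2$.
We can therefore fix $Y\in\cV(A,B)$ and $W\in\cV(B,A)$ with
\[
 \|YY^*-2I\|_2^2+\frac{\|Y^*-W\|_2^2}{2n\gamma}\le3n .
\]
It follows that $\|Y\|^2\le2+\sqrt{3n}\le4n$, $\|Y^*-W\|\le n\sqrt{6\gamma}$ and $\|W\|\le3\sqrt n$.
In particular,
\begin{equation}\label{equ close}
 \|YW-YY^*\|,\ \|WY-Y^*Y\|\le2n^{3/2}\sqrt{6\gamma}\le\frac1{64n}.
\end{equation}
Also, the number of eigenvalues of $YY^*$ in $[0,1/8]$ is at most $3n(8/15)^2<7n/8$.
So some $\rho\in[1/16,1/8]$ has distance at least $1/(32n)$ from the spectrum of $YY^*$.

By \eqref{equ close}, $\|(z-G)^{-1}\|\le64n$ whenever $|z|=\rho$ and $G$ lies on the segment from $YY^*$ to $YW$, or on the segment from $Y^*Y$ to $WY$.
Let $E$ and $F$ be the Riesz idempotents of $YW$ and $WY$ for the disc $|z|<\rho$.
They have norm at most $8n$, and by continuity along the segments they have the same rank $k\le7n/8$.
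Furthermore,
\[
 AE=EA,\qquad BF=FB,\qquad EY=YF,\qquad FW=WE .
\]
The matrix $N=-\frac1{2\pi\mathbf i}\int_{|z|=\rho}z^{-1}(z-YW)^{-1}\,dz$ commutes with $E$, has norm at most $64n$, and satisfies $YWN=I-E$.
Thus $Y$ maps $\ker F$ bijectively onto $\ker E$, with inverse $WN$.
This restriction has condition number at most $384n^2$.

Let the columns of $S$ be an orthonormal basis of $\operatorname{ran}E$ followed by an orthonormal basis of $\ker E$.
Define $T_0$ from $F$ in the same way.
Then $\|S\|\le\sqrt2$ and $\|S^{-1}\|^2\le\|E\|^2+\|I-E\|^2$, so $\kappa(S)\le18n$, and likewise $\kappa(T_0)\le18n$.
We have $S^{-1}AS=A_0\oplus C$ and $T_0^{-1}BT_0=B_0\oplus C'$.
The matrix $R$ of $Y|_{\ker F}$ satisfies $CR=RC'$.
Rescale $R$ so that $\|R\|=\|R^{-1}\|$, and put $T=T_0(I\oplus R^{-1})$.
Then $T^{-1}BT=B_0\oplus C$ and $\kappa(S)\kappa(T)\le(18n)^2\cdot384n^2\le(20n)^4$.
\end{proof}

The induction is now carried out on the product of the similarity number and the capacity.

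\begin{proposition}\label{prop upper}
If $A\sim B$ in $\M_n$, then $s(A,B)\,c(A,B)\le(20n)^{200n}$.
\end{proposition}

\begin{proof}
Assume the statement for all positive sizes less than $n$.
Let $L$ be substochastic in $\cV(A,B)$ with $\capa(L)>0$.
Lemma~\ref{lem scaling}, with $\gamma=(10n)^{-5}$, gives $P,Q$ with $\kappa(P)\kappa(Q)\capa(L)\le(20n)^{12n}$.
The family $PLQ$ lies in $\cV(A',B')$, where $A'=PAP^{-1}$ and $B'=Q^{-1}BQ$.
By Lemma~\ref{lem Hall}, $c(A',B')\ge2^{-n}$.

Apply Lemma~\ref{lem split} to $A',B'$.
If $k\ge1$, then $A_0\sim B_0$, and parts (2) and (3) of Lemma~\ref{lem capacity} give
\[
 c(A_0,B_0)\ge2^{-n}(20n)^{-8n}2^{-n}\ge(20n)^{-9n}.
\]
By induction, $s(A_0,B_0)\le(20n)^{9n+200k}\le(20n)^{184n}$.
Hence $s(A',B')\le(20n)^{4+184n}$, and this also holds when $k=0$.
It follows that
\[
 s(A,B)\capa(L)\le(20n)^{12n+4+184n}\le(20n)^{200n}.\qedhere
\]
\end{proof}

\subsection{Lower bound}

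Our examples are built on a path with a copy of $\C^2$ at each inner vertex and a copy of $\C$ at each end.
After doubling, neighbouring vertices can be matched.
Before doubling, parity forces an intertwiner to connect distant vertices or to break the $\M_2$ symmetry far from the ends, and exponential weights make both options expensive.
This is a finite version of the $2$-torsion in $K_0$ produced by a Toeplitz extension of multiplicity two.

Fix $\lambda_1,\dots,\lambda_m\ge1$ and put $\Lambda=\lambda_1\cdots\lambda_m$.
Let
\[
 \cE=\cE_0\oplus\cE_2\oplus\dots\oplus\cE_{2m},\qquad
 \cF=\cF_1\oplus\cF_3\oplus\dots\oplus\cF_{2m-1},
\]
where $\cE_0=\cE_{2m}=\C$ and every other summand is $\C^2$.
Both spaces have dimension $2m$.
A \emph{weight} is a sequence $\alpha=(\alpha_0,\dots,\alpha_{2m})$ of positive numbers; it acts as the scalar $\alpha_i$ on the summand with index $i$.
A matrix $\sigma\in\M_2$ acts as itself on each two-dimensional summand, and as $\frac12\tr\sigma$ on $\cE_0$ and $\cE_{2m}$.
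It commutes with all weights.
We keep the same symbols for these actions on direct sums of copies of $\cE$ or $\cF$.
Define weights $u$ and $v$ by
\[
 u_i=\Lambda,\qquad u_{m+i}=v_i=\lambda_{i+1}\cdots\lambda_m,\qquad v_{m+i}=1\qquad(0\le i\le m).
\]
Note that $u_0=v_0$ and $u_{2m}=v_{2m}$.

For weights $\alpha,\beta$ and $\sigma\in\M_2$, let
\[
 G(\alpha,\beta,\sigma)=\begin{pmatrix}\alpha&(\alpha-\beta)\sigma\\0&\beta\end{pmatrix}.
\]
For $Y,Y'\colon\cF^{(q)}\to\cE^{(q)}$, write $Y_\alpha=\alpha Y\alpha^{-1}$.
Direct multiplication gives
\begin{equation}\label{equ block}
 G(\alpha,\beta,\sigma)\begin{pmatrix}Y&Y'\\0&Y\end{pmatrix}G(\alpha,\beta,\sigma)^{-1}
 =\begin{pmatrix}Y_\alpha&\alpha Y'\beta^{-1}+\delta_{\alpha,\beta,\sigma}(Y)\\0&Y_\beta\end{pmatrix},
\end{equation}
where
\[
 \delta_{\alpha,\beta,\sigma}(Y)=\alpha(\sigma Y-Y\sigma)\beta^{-1}+Y_\alpha\sigma-\sigma Y_\beta .
\]
Let $\sigma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
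Let $G$ be the direct sum of the operators $G(\alpha,\beta,\sigma)$ over the seven triples
\begin{gather*}
 (u,v,0),\quad(u,v,\sigma_1),\quad(u,v,\sigma_2),\\
 (u,1,0),\quad(u,1,I_2),\qquad(v,1,0),\quad(v,1,I_2).
\end{gather*}
With $J$ the upper triangular nilpotent Jordan block of size $14$, put
\begin{equation}\label{equ AB}
 A=G(J\otimes I_{\cE})G^{-1},\qquad B=G(J\otimes I_{\cF})G^{-1}.
\end{equation}
We regard $A$ and $B$ as nilpotent matrices in $\M_{28m}$.

The doubles are intertwined at a cost that involves only one $\lambda_l$ at a time.

\begin{lemma}\label{lem double}
There are an invertible $X$ and a unitary $U$ in $\M_{56m}$ such that $A^{(2)}X=XB^{(2)}$ and $\|X\|,\|X^{-1}\|\le\max_l\lambda_l^{3/2}$.
Moreover, $U^*X-I$ is an orthogonal sum of $m$ blocks of size $56$, the $l$th of which has norm at most $\sqrt2(\lambda_l-1)$.
\end{lemma}

\begin{proof}
Call $(i,j)$ an edge if $0\le i,j\le2m$, $i$ is even and $|i-j|=1$.
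To each edge assign one of the two copies of $\cF_j$ in $\cF^{(2)}$.
Assign to it also one of the two copies of $\cE_i$ in $\cE^{(2)}$, or all of $\cE_i^{(2)}=\C^2$ if $i\in\{0,2m\}$.
Do this so that each copy is used once.
The identity maps of $\C^2$ along the edges add up to a unitary $V\colon\cF^{(2)}\to\cE^{(2)}$.
Put $U=I_{14}\otimes V$ and $X=GUG^{-1}$.
Then $A^{(2)}X=XB^{(2)}$.

The assigned subspaces reduce all weights and all $\sigma$, so $X$ splits over edges and triples.
On the edge $(i,j)$, with $x=\alpha_i/\alpha_j$ and $y=\beta_i/\beta_j$, we have
\[
 \delta_{\alpha,\beta,\sigma}(V)=\frac{\alpha_i-\beta_i}{\beta_j}(\sigma V-V\sigma)+(x-y)V\sigma .
\]
The first term vanishes for each of the seven triples.
Indeed, $\sigma V=V\sigma$ unless $\sigma\in\{\sigma_1,\sigma_2\}$ and $i\in\{0,2m\}$, and in that case $\alpha_i=u_i=v_i=\beta_i$.
By \eqref{equ block}, the corresponding $4\times4$ block of $U^*X$ is
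\[
 \begin{pmatrix}xI_2&(x-y)\sigma\\0&yI_2\end{pmatrix}.
\]
One of $x,y$ is $1$.
The other is some $\nu\in\{1,\lambda_l,\lambda_l^{-1}\}$, where $l$ depends only on the edge and each $l$ belongs to two edges.
So the block equals $I+(\nu-1)R$ for an idempotent $R$ with $\|R\|\le\sqrt2$, and its inverse is $I+(\nu^{-1}-1)R$.
The assertions follow from $|\nu^{\pm1}-1|\le\lambda_l-1$ and $1+\sqrt2(\lambda_l-1)\le\lambda_l^{3/2}$.
\end{proof}

At odd multiplicities, the cost involves the whole product.

\begin{lemma}\label{lem odd}
For every odd $q$, we have $s(A^{(q)},B^{(q)})\ge\Lambda^{1/10}$.
\end{lemma}

\begin{proof}
Let $A^{(q)}Z=ZB^{(q)}$ with $\|Z\|=\|Z^{-1}\|=K$.
By \eqref{equ AB}, $G^{-1}ZG$ is an upper triangular block Toeplitz matrix.
Let $Y,Y'\colon\cF^{(q)}\to\cE^{(q)}$ be its diagonal and first superdiagonal entries.
Then $Z$ is block upper triangular, and $Y$, $Y_u$, $Y_v$ all occur on its diagonal.
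These three operators and their inverses therefore have norm at most $K$.
A block of $Z$ above the diagonal is also a block of $Z-(Z^*)^{-1}$, so it has norm at most $K-K^{-1}$.

Put $\eta=2(K-K^{-1})$.
Comparing the corners in \eqref{equ block} for $(\alpha,\beta,\sigma)$ and $(\alpha,\beta,0)$, we get $\|\delta_{\alpha,\beta,\sigma}(Y)\|\le\eta$ for all seven triples.
For real $\varphi$, let $\sigma=\sigma_1\cos\varphi+\sigma_2\sin\varphi$ and $\delta=\delta_{u,v,\sigma}(Y)$.
Then
\begin{equation}\label{equ eta}
 \|Y_u-Y\|\le\eta,\qquad\|Y_v-Y\|\le\eta,\qquad\|\delta\|\le\sqrt2\,\eta .
\end{equation}
Since $\sigma^2=I$ on $\cF^{(q)}$, the operator $\Gamma_\varphi=Y\sigma Y^{-1}$ on $\cE^{(q)}$ satisfies $\Gamma_\varphi^2=I$.
Also $\|\Gamma_\varphi\|\le K^2$ and
\[
 \delta Y_v^{-1}=u(\sigma-\Gamma_\varphi)v^{-1}+Y_u\sigma Y_v^{-1}-\sigma .
\]
Let $P$ be the projection of $\cE^{(q)}$ onto the summands with index at most $m$.
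Its rank is odd, and $Pu=\Lambda P$, $v^{-1}P^\perp=P^\perp$, $P\sigma P^\perp=0$.
Hence
\[
 (\Lambda-1)P\Gamma_\varphi P^\perp=P\bigl(Y_u\sigma Y_v^{-1}-Y\sigma Y^{-1}-\delta Y_v^{-1}\bigr)P^\perp .
\]
By \eqref{equ eta}, the right side has norm at most $\eta K+\eta K^3+\sqrt2\eta K\le4\eta K^3$.

Suppose that $\Lambda-1>4\eta K^5$.
Then, for every $\varphi$,
\[
 \|P-(P\Gamma_\varphi P)^2\|=\|P\Gamma_\varphi P^\perp\Gamma_\varphi P\|<1 .
\]
So $P\Gamma_\varphi P$, acting on $\operatorname{ran}P$, has no eigenvalue on the imaginary axis.
The number of its eigenvalues in the right half-plane is thus independent of $\varphi$.
As $\Gamma_\pi=-\Gamma_0$, the rank of $P$ is even, a contradiction.
Writing $\kappa=K^2$, we conclude that $\Lambda\le1+8\kappa^2(\kappa-1)\le\kappa^{10}$.
\end{proof}

Both estimates can now be assembled.

\begin{theorem}\label{thm theta}
For all $n\ge2$ and $t\ge1$,
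\[
 t^{n/1000}\le\theta_n(t)\le(20n)^{200n}\,t^n .
\]
Moreover, $s(A,B)\le(20n)^{200n}s(A^{(q)},B^{(q)})^n$ for all $n,q\ge1$ and $A,B\in\M_n$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem capacity}(1), Proposition~\ref{prop upper} and the symmetry of $s$.

The pair $te_{12},e_{12}\in\M_2$ has similarity number $t$.
Hence $\theta_n(t)\ge\theta_2(t)\ge t$, which settles the lower bound for $n\le1000$.
For $n>1000$, let $m=\lfloor n/28\rfloor\ge3n/100$ and $\lambda_1=\dots=\lambda_m=t^{1/3}$.
Lemmas~\ref{lem double} and~\ref{lem odd} give $\theta_n(t)\ge\theta_{28m}(t)\ge t^{m/30}\ge t^{n/1000}$.
\end{proof}

\subsection{The Ulam--Kaplansky problem in \texorpdfstring{$\mathcal B(\mathcal H)$}{B(H)}}

The numbers $\lambda_l$ may tend to $1$, provided that their product diverges.

\begin{theorem}\label{thm compact}
Let $\cH$ be an infinite-dimensional Hilbert space, and let $a_j\downarrow0$ with $\sum_ja_j=\infty$.
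There are block-diagonal compact operators $A,B$ on $\cH$, and an invertible operator $X$ and a unitary $U$ on $\cH\oplus\cH$, such that
\[
 A^{(2)}X=XB^{(2)},\qquad \mu_j(X-U)\le a_j\quad(j\ge1),
\]
while $A^{(q)}\nsim B^{(q)}$ for every odd $q$.
\end{theorem}

\begin{proof}
Let $\lambda_l=1+a_{56l}/2$.
By monotonicity $\sum_la_{56l}=\infty$, so $(\lambda_l)$ can be cut into consecutive finite strings whose products $\Lambda_k$ tend to infinity.
Let $A_k,B_k,X_k,U_k$ be given by \eqref{equ AB} and Lemma~\ref{lem double} for the $k$th string.
Choose $\varepsilon_k>0$ with $\|\varepsilon_kA_k\|,\|\varepsilon_kB_k\|\le1$, and put
\[
 A=0\oplus\bigoplus_k2^{-k}(I+\varepsilon_kA_k),\qquad
 B=0\oplus\bigoplus_k2^{-k}(I+\varepsilon_kB_k),
\]
where the zero summand fills out $\cH$.
Let $X=I\oplus\bigoplus_kX_k$ and $U=I\oplus\bigoplus_kU_k$.
Then $X$ is invertible and intertwines the doubles.
Apart from a zero summand, $U^*X-I$ is a sum of blocks of size $56$ and norm at most $a_{56l}$.
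So $\mu_j(X-U)\le a_{56l}\le a_j$ for $56(l-1)<j\le56l$.

The summands of $A$ and $B$ have the distinct one-point spectra $\{0\}$ and $\{2^{-k}\}$.
An invertible intertwiner $Y$ of $A^{(q)}$ and $B^{(q)}$ is therefore block diagonal.
For odd $q$, Lemma~\ref{lem odd} would give $\kappa(Y)\ge\Lambda_k^{1/10}$ for all $k$, which is impossible.
\end{proof}

The choice $a_j=\varepsilon/j$ puts $X-U$ in every Schatten class with $p>1$ and makes $\kappa(X)$ as close to $1$ as we like.
The distinction between even and odd multiplicities was exhibited earlier in \cite{Aoui}.

\section{The Ulam--Kaplansky problem in von Neumann algebras}\label{sec VNA}

A von Neumann algebra is \emph{subhomogeneous} if it is a finite direct sum of matrix algebras over abelian von Neumann algebras.
A \emph{unital copy} of $\M_q$ is a $*$-subalgebra that is isomorphic to $\M_q$ and contains the identity.
The zero algebra counts as both subhomogeneous and locally divisible.
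Clearly a matrix algebra over a locally divisible algebra is locally divisible.

We use two consequences of the type decomposition \cite[Chapter~6]{KR}.
A nonzero von Neumann algebra with no finite type~$\mathrm I$ summand contains a unital copy of $\M_q$ for every $q$.
A nonzero von Neumann algebra with no unital copy of $\M_2$ has a type~$\mathrm I_q$ summand with $q$ odd, and hence a unital $*$-homomorphism onto $\M_q$.

If $\cN$ has a faithful normal tracial state $\tau$, we write $\|x\|_\tau=\tau(x^*x)^{1/2}$, and $\cN^\omega$ for the tracial ultrapower along a free ultrafilter on $\mathbb N$.
When $\cN$ is of type $\mathrm{II}_1$, a unital copy of $\M_2$ in $\cN^\omega$ lifts to a sequence of unital copies in $\cN$.
To see this, lift $e_{12}$ to partial isometries $v_i$ with $v_i^2=0$, and halve the projections $I-v_iv_i^*-v_i^*v_i$, whose traces tend to $0$ along $\omega$.

The usual matrix trick for reducing the number of generators shows that local divisibility can be tested on triples.

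\begin{lemma}\label{lem three}
If any three self-adjoint elements of $\cN$ commute with a unital copy of $\M_2$ in $\cN$, then $\cN$ is locally divisible.
\end{lemma}

\begin{proof}
Let self-adjoint $h_1,h_2,h_3$ commute with the matrix units $e_{ij}$ of such a copy, and put
\[
 x=h_1e_{11}+(h_2+c)e_{22},\qquad y=h_3e_{11}+e_{12}+e_{21},
\]
where $c>\|h_1\|+\|h_2\|$.
Then $e_{11}$ is a spectral projection of $x$, and $e_{12}=e_{11}ye_{22}$.
So $W^*(x,y)$ contains all $e_{ij}$, and hence $h_1,h_2,h_3$.
By induction, every finite set lies in a von Neumann subalgebra generated by two self-adjoint elements.
Apply the hypothesis to these.
\end{proof}

In \cite[Lemma~4.1]{JMSZ}, matrix counterexamples are transferred with the help of a generator of a maximal abelian subalgebra.
Without separability there may be no such generator, and we replace it by a sequence of non-normal operators.

\begin{definition}
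An operator $H$ is \emph{split} if $\ker(H-\lambda)^2=\ker(H-\lambda)$ for all $\lambda\in\C$ and its eigenspaces span a dense subspace.
An \emph{odd system} in a nonzero von Neumann algebra $\cL$ consists of split operators $H_1,H_2,\ldots\in\cL$, an odd integer $q$, and a unital completely contractive homomorphism
\[
 \chi\colon\{(y_i)\in\ell^\infty(\mathbb N,\cL)\colon y_iH_i=H_iy_i\text{ for all }i\}\longrightarrow\M_q .
\]
\end{definition}

Being split can be expressed through kernel projections, so it does not depend on the faithful normal representation of $\cL$.
A nonzero abelian algebra has an odd system with $H_i=0$ and $q=1$.

\begin{lemma}\label{lem transfer}
Suppose that $\cL$ has an odd system.
Let $A,B\in\M_n$ be nilpotent, with $s(A^{(q)},B^{(q)})>K$ for all odd $q$.
Then there is $H\in\cL$ such that, for
\[
 \widetilde A=A\otimes I+I\otimes H,\qquad\widetilde B=B\otimes I+I\otimes H,
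\]
every invertible $Y\in\M_n(\cL)$ with $\widetilde AY=Y\widetilde B$ has $\kappa(Y)>K$.
\end{lemma}

\begin{proof}
Let $H$ be split, $\widetilde AY=Y\widetilde B$, and $\xi\in\ker(I\otimes H-\lambda)$.
Then $(\widetilde B-\lambda)^n\xi=0$, so $(\widetilde A-\lambda)^nY\xi=0$.
Since $A\otimes I$ is nilpotent and commutes with $\widetilde A$, it follows that $(I\otimes H-\lambda)^{2n}Y\xi=0$.
Hence $Y\xi\in\ker(I\otimes H-\lambda)$.
By density, $Y$ commutes with $I\otimes H$, and so $(A\otimes I)Y=Y(B\otimes I)$.

Suppose that the conclusion fails for every $H_i$ in the odd system.
We obtain intertwiners $Y_i$ of $A\otimes I$ and $B\otimes I$ with $\|Y_i\|,\|Y_i^{-1}\|\le\sqrt K$, such that the entries of $Y_i$ and $Y_i^{-1}$ commute with $H_i$.
Applying $\chi$ entrywise to $(Y_i)$ gives $s(A^{(q)},B^{(q)})\le K$, a contradiction.
\end{proof}

The next lemma encodes countably many approximate intertwining relations in the commutant of one split operator.

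\begin{lemma}\label{lem chain}
Let $p_1,p_2,\ldots$ be mutually orthogonal projections, possibly zero, in a von Neumann algebra $\cN$.
Let $a_{jl}\in p_j\cN p_{j+1}$ be contractions for $1\le l\le r$, and let $0<\varepsilon_j\le1$.
There are a split $H\in\M_{r+1}(\cN)$ and unital completely contractive homomorphisms $\pi_j\colon\{H\}'\cap\M_{r+1}(\cN)\to p_j\cN p_j$ such that
\begin{equation}\label{equ chain}
 \|\pi_j(y)a_{jl}-a_{jl}\pi_{j+1}(y)\|\le2\varepsilon_j\|y\|\qquad(j\ge1,\ 1\le l\le r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cN$ act on $\cH$, and index the coordinates of $\cH^{(r+1)}$ by $0,\dots,r$.
Choose pairwise distinct positive numbers $\alpha_j,\beta_{jl}$ with $\alpha_j,\alpha_{j+1},\beta_{jl}\le2^{-j}\varepsilon_j$.
Put $b_{jl}=\varepsilon_j^{-1}(p_{j+1}+a_{jl})$ and
\[
 D_0=\sum_j\alpha_jp_j,\qquad D_l=\sum_j\beta_{jl}p_{j+1},\qquad B_l=\sum_j(\beta_{jl}-D_0)b_{jl}.
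\]
The $j$th term of the last series has norm at most $2^{1-j}$.
Let $H$ have diagonal $D_0,\dots,D_r$, entries $B_l$ in the positions $(0,l)$, and zeros elsewhere.

The kernel of $H$ is $\bigoplus_{l=0}^r\ker D_l$.
The eigenspace for $\alpha_j$ is $p_j\cH$ in coordinate $0$.
The eigenspace for $\beta_{jl}$ consists of the vectors with some $\xi\in p_{j+1}\cH$ in coordinate $l$, with $b_{jl}\xi$ in coordinate $0$, and with zeros elsewhere.
These spaces span a dense subspace.
If $(H-\lambda)^2\zeta=0$, then $(D_l-\lambda)\zeta_l=0$ for $l\ge1$.
After subtracting a vector of $\ker(H-\lambda)$, we may assume that $\zeta_l=0$ for $l\ge1$.
Then $(D_0-\lambda)^2\zeta_0=0$, so $(H-\lambda)\zeta=0$.
Thus $H$ is split.

An operator $y$ commuting with $H$ preserves each eigenspace.
Let $\pi_j(y)=p_jy_{00}p_j$ be its restriction to the eigenspace for $\alpha_j$.
It maps the eigenvector for $\beta_{jl}$ determined by $\xi$ to the one determined by some $\xi'\in p_{j+1}\cH$.
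Coordinate $0$ of this identity reads
\[
 \pi_{j+1}(y)\xi+\pi_j(y)a_{jl}\xi+\varepsilon_jy_{0l}\xi=\xi'+a_{jl}\xi' .
\]
Applying $p_{j+1}$ and $p_j$, we see that both $\pi_{j+1}(y)\xi-\xi'$ and $\pi_j(y)a_{jl}\xi-a_{jl}\xi'$ have norm at most $\varepsilon_j\|y\|\|\xi\|$.
This proves \eqref{equ chain}.
\end{proof}

We now show that a failure of local divisibility produces an odd system.
It is essential for the application that the matrix size below is an absolute constant.

\begin{proposition}\label{prop odd}
Let $\cN$ have no type~$\mathrm I$ summand, and suppose that $\cN$ is not locally divisible.
Then some nonzero corner of $\M_{14}(\cN)$ has an odd system.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem three}, there are self-adjoint contractions $h_1,h_2,h_3\in\cN$ whose commutant $\cQ$ in $\cN$ contains no unital copy of $\M_2$.
The algebra $\cN$ is a direct sum of a properly infinite algebra and of algebras with faithful normal tracial states.
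In at least one summand the commutant still has no unital copy of $\M_2$, so we may assume that $\cN$ is of one of these two kinds.

Recall that $\cQ$ has a unital $*$-homomorphism onto $\M_q$ for some odd $q$.
In Cases~1 and~3 we find a split $H\in\M_5(\cN)$ and a unital completely contractive homomorphism $\phi$ from its commutant into $\cQ$.
The constant sequence $H_i=H$ then gives an odd system.

\emph{Case 1: $\cN$ is properly infinite.}
Choose isometries $v_j\in\cN$ with orthogonal range projections $p_j$, and put $h_4=I$.
Apply Lemma~\ref{lem chain} with $r=4$, $a_{jl}=v_jh_lv_{j+1}^*$ and $\varepsilon_j=2^{-j}$.
The homomorphisms $\phi_j(y)=v_j^*\pi_j(y)v_j$ satisfy
\[
 \|\phi_j(y)h_l-h_l\phi_{j+1}(y)\|\le2^{1-j}\|y\|.
\]
Taking $l=4$ shows that $\phi(y)=\lim_j\phi_j(y)$ exists in norm.
Taking $l\le3$ shows that $\phi(y)\in\cQ$.

\emph{Case 2: $\cN$ has a faithful normal tracial state, and there are self-adjoint contractions $k_1,\dots,k_5\in\cN$ whose commutant $\cQ_\omega$ in $\cN^\omega$ contains no unital copy of $\M_2$.}
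Put $k_6=I$.
For each $i$, apply Lemma~\ref{lem chain} to $\M_2(\cN)$ with $r=6$ and
\[
 p_1=e_{11}\otimes I,\qquad p_2=e_{22}\otimes I,\qquad a_{1l}=e_{12}\otimes k_l,\qquad\varepsilon_1=1/i,
\]
all other $p_j$ being zero.
We obtain a split $H_i\in\M_{14}(\cN)$.
By \eqref{equ chain}, the map $\pi_1$ is a homomorphism $\psi_i$ from its commutant into $\cN$ with $\|[\psi_i(y),k_l]\|\le4\|y\|/i$.
Thus $(y_i)\mapsto(\psi_i(y_i))_\omega$ is a unital completely contractive homomorphism into $\cQ_\omega$.
Compose it with a unital $*$-homomorphism of $\cQ_\omega$ onto a matrix algebra of odd size.

\emph{Case 3: $\cN$ has a faithful normal tracial state $\tau$, and Case~2 does not occur.}
Following McDuff's construction \cite{McDuff}, we choose mutually commuting unital copies $\cD_1,\cD_2,\ldots$ of $\M_2$ with
\begin{equation}\label{equ central}
 \|[h_l,w]\|_\tau\le2^{-j}\qquad(1\le l\le3,\ w\in\cD_j\text{ unitary}).
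\end{equation}
Let $\cN_j$ be the commutant of $\cD_1\cup\dots\cup\cD_j$ in $\cN$.
Suppose that $\cD_1,\dots,\cD_{j-1}$ have been chosen.
They generate a matrix algebra, which has two self-adjoint generators.
These two elements and $h_1,h_2,h_3$ commute with a unital copy of $\M_2$ in $\cN^\omega$.
The copy lies in $(\cN_{j-1})^\omega$, and lifting it to $\cN_{j-1}$ provides $\cD_j$.

Average $h_l$ successively over the unitary groups of $\cD_{k+1},\cD_{k+2},\ldots$.
By \eqref{equ central}, the averages converge in $\|\cdot\|_\tau$ to a contraction $h_{l,k}$ that commutes with $\cD_j$ for $j>k$ and satisfies $\|h_{l,k}-h_l\|_\tau\le2^{-k}$.
The entries of $h_{l,k}$ in the decomposition $\cN=\M_{2^k}(\cN_k)$ are contractions in $\bigcap_j\cN_j$.
List these entries, for all $l$ and $k$, in a sequence $(c_j)$ in which each occurs infinitely often.
An element that commutes with all $\cD_j$ and all $c_j$ commutes with every $h_{l,k}$, and so belongs to $\cQ$.

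Let $e^j_{ab}$ be matrix units of $\cD_j$, and put
\[
 p_j=e^1_{22}\cdots e^{j-1}_{22}e^j_{11},\qquad
 w_{jb}=e^1_{22}\cdots e^{j-1}_{22}e^j_{12}e^{j+1}_{b1}\quad(b=1,2).
\]
The $p_j$ are mutually orthogonal, $w_{jb}\in p_j\cN p_{j+1}$, and $\sum_bw_{jb}w_{jb}^*=p_j$.
Apply Lemma~\ref{lem chain} with $\varepsilon_j=2^{-j}$ to the four elements $w_{j1},w_{j2},c_jw_{j1},c_jw_{j2}$.
The map $x\mapsto xp_j$ is a $*$-isomorphism of $\cN_j$ onto $p_j\cN p_j$, so we can write $\pi_j(y)=\phi_j(y)p_j$ with $\phi_j(y)\in\cN_j$.
Let $c\in\{I,c_j\}$ and $x=\phi_j(y)c-c\phi_{j+1}(y)\in\cN_j$.
Since $\phi_{j+1}(y)$ commutes with $w_{jb}$, we have
\[
 xw_{jb}=\pi_j(y)\,cw_{jb}-cw_{jb}\,\pi_{j+1}(y).
\]
Hence $\|x\|=\|xp_j\|\le\sum_b\|xw_{jb}\|\le2^{2-j}\|y\|$ by \eqref{equ chain}.
Taking $c=I$ shows that $\phi(y)=\lim_j\phi_j(y)$ exists in norm, and it lies in every $\cN_j$.
Taking $c=c_j$ shows that it commutes with each term of the sequence $(c_j)$.
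Thus $\phi(y)\in\cQ$.
\end{proof}

We can now prove the classification.
The last step, which separates the corners by their spectra, follows \cite{JMSZ}.

\begin{theorem}\label{thm VNA}
The Ulam--Kaplansky problem holds for a von Neumann algebra $\cM$ if and only if $\cM=\cM_1\oplus\cM_2$, with $\cM_1$ subhomogeneous and $\cM_2$ locally divisible.
In that case, let $n\ge1$ bound the matrix sizes in $\cM_1$.
If $A,B\in\cM$, $q\ge1$, and $A^{(q)}X=XB^{(q)}$ for an invertible $X\in\M_q(\cM)$, then $AY=YB$ for an invertible $Y\in\cM$ with $\kappa(Y)\le(20n)^{200n}\kappa(X)^n$.
\end{theorem}

\begin{proof}
Assume first that $\cM$ has the stated form, and put $K=(20n)^{200n}\kappa(X)^n$.
It suffices to find, in each summand, an intertwiner $Y$ with $\|Y\|,\|Y^{-1}\|\le\sqrt K$.

Consider a summand $\M_k(C(\Omega))$, where $k\le n$ and $\Omega$ is Stonian.
The set of pairs $(x,Y)\in\Omega\times\mathrm{GL}_k(\C)$ with $A(x)Y=YB(x)$ and $\|Y\|,\|Y^{-1}\|\le\sqrt K$ is compact.
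By Theorem~\ref{thm theta}, it projects onto $\Omega$.
Gleason's theorem \cite{Gleason} states that a continuous surjection from a compact Hausdorff space onto a Stonian space has a continuous section.
Such a section is the required intertwiner.

Now consider $\cM_2\ne0$.
Let $\cQ$ be the commutant in $\cM_2$ of $A$, $B$, the entries of $X$, and their adjoints.
Repeated use of local divisibility shows that $\cQ$ contains a unital copy of $\M_{2^k}$ for every $k$.
So $\cQ$ has no finite type~$\mathrm I$ summand, and it contains a unital copy of $\M_q$, with matrix units $e_{ij}$.
The map $(Z_{ij})\mapsto\sum Z_{ij}e_{ij}$ is a $*$-isomorphism of $\M_q(\{e_{ij}\}'\cap\cM_2)$ onto $\cM_2$.
It sends $A^{(q)}$ to $A$, $B^{(q)}$ to $B$, and $X$ to an intertwiner with the same condition number, which we rescale.

Conversely, suppose that $\cM$ is not of the stated form.
By Lemmas~\ref{lem double} and~\ref{lem odd}, with all $\lambda_l=2$, there are nilpotent $A_j,B_j\in\M_{n_j}$ and invertible $X_j$ such that
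\[
 A_j^{(2)}X_j=X_jB_j^{(2)},\qquad\|X_j^{\pm1}\|\le3,\qquad s(A_j^{(q)},B_j^{(q)})>j\quad(q\text{ odd}).
\]
We claim that there are mutually orthogonal projections $P_j\in\cM$ with $P_j\cM P_j\cong\M_{n_j}(\cL_j)$, where each $\cL_j$ has an odd system.

Suppose that the type~$\mathrm I$ part of $\cM$ is not subhomogeneous.
Then it has a homogeneous summand of infinite degree, or homogeneous summands of unbounded finite degrees.
In both cases we can take for $P_j$ a sum of $n_j$ equivalent nonzero abelian projections, and $\cL_j$ is abelian.

Otherwise, the complementary summand $\cM_c$ is not locally divisible.
Repeated halving gives mutually orthogonal $Q_j\in\cM_c$ with $\cM_c\cong\M_{2^j}(Q_j\cM Q_j)$.
Write $Q_j\cM Q_j\cong\M_{n_j}(\M_{14}(\cN_j))$.
Since $\cM_c$ is a matrix algebra over $\cN_j$, the algebra $\cN_j$ has no type~$\mathrm I$ summand and is not locally divisible.
Proposition~\ref{prop odd} provides a corner $\cL_j$ of $\M_{14}(\cN_j)$, and hence a projection $P_j\le Q_j$.
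This proves the claim.

Let $\widetilde A_j,\widetilde B_j\in P_j\cM P_j$ be given by Lemma~\ref{lem transfer} with $K=j$.
Choose $\varepsilon_j>0$ with $\|\varepsilon_j\widetilde A_j\|,\|\varepsilon_j\widetilde B_j\|\le1/4$, and put
\[
 A=\sum_j2^{-j}(P_j+\varepsilon_j\widetilde A_j),\qquad B=\sum_j2^{-j}(P_j+\varepsilon_j\widetilde B_j).
\]
The invertible operator $(I-\sum_jP_j)^{(2)}+\sum_jX_j\otimes I$ intertwines $A^{(2)}$ and $B^{(2)}$.
The spectra of the $j$th corners lie in the discs $|z-2^{-j}|\le2^{-j-2}$, which are disjoint and miss $0$.
By Rosenblum's theorem \cite{Rosenblum}, an invertible $Y\in\cM$ with $AY=YB$ would commute with every $P_j$.
Its $j$th corner would intertwine $\widetilde A_j$ and $\widetilde B_j$, giving $\kappa(Y)>j$ for all $j$.
Hence $A\nsim B$.
\end{proof}

A nonzero algebra with separable predual is never locally divisible, because it has a singly generated maximal abelian subalgebra.
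So Theorem~\ref{thm VNA} contains \cite[Theorem~4.2]{JMSZ}.
Ultrapowers show that both answers occur among factors with nonseparable predual.
Let $\mathcal R$ be the hyperfinite type $\mathrm{II}_1$ factor.

\begin{corollary}\label{cor McDuff}
Let $\cN$ be a type $\mathrm{II}_1$ factor with separable predual.
The Ulam--Kaplansky problem holds for $\cN^\omega$ if and only if $\cN\cong\cN\mathbin{\overline\otimes}\mathcal R$.
\end{corollary}

\begin{proof}
By McDuff's theorem \cite{McDuff}, $\cN\cong\cN\mathbin{\overline\otimes}\mathcal R$ if and only if, for each finite subset of $\cN$, there are unital copies of $\M_2$ whose matrix units commute with it up to an arbitrarily small error in $\|\cdot\|_\tau$.
This condition is equivalent to local divisibility of $\cN^\omega$.
In one direction, choose the matrix units coordinatewise.
In the other, lift a copy of $\M_2$ that commutes with the given constant sequences.
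Since $\cN^\omega$ is a type $\mathrm{II}_1$ factor, Theorem~\ref{thm VNA} completes the proof.
\end{proof}

\end{document}
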